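# A short proof of the Dikranjan–Lukács theorem on hereditarily locally pseudocompact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan and Lukács proved that if every closed subgroup of a topological group $G$ is locally pseudocompact, then $G/G_0$ is zero-dimensional and $G_0$ is the intersection of the open subgroups of $G$. We give a proof of about one page. It has no case distinction, and it uses neither Dikranjan's earlier theorem on the pseudocompact case nor Iwasawa's decomposition. It needs the hypothesis only for $G$ and for the closures of its two-generated subgroups, and the number two is optimal.

## 1. Introduction

All topological groups are Hausdorff. A group is *locally pseudocompact* if some open neighbourhood of the identity $e$ has pseudocompact closure. For a group $G$, we use the following notation:

- $G_0$ is the connected component of $e$;
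- $q(G)$ is the intersection of the clopen sets containing $e$;
- $z(G)$ is the intersection of the kernels of continuous homomorphisms into zero-dimensional groups;
- $o(G)$ is the intersection of the open subgroups.

**Theorem A** (Dikranjan–Lukács [DL]). *If every closed subgroup of $G$ is locally pseudocompact, then $G/G_0$ is zero-dimensional and $G_0=q(G)=z(G)=o(G)$.*

### Previous work

For locally compact groups the conclusion is classical. Dikranjan [D] proved it for groups whose closed subgroups are all pseudocompact. Theorem A contains both results and answers a question of Comfort and Lukács [CL].

The only earlier proof known to us is that of [DL]. It passes to $G/G_0$, reduces to a $\sigma$-compact completion, and then splits into two cases.

1. If the completion has a nontrivial compact connected subgroup, the proof invokes the main theorem of [D].
2. Otherwise, the Iwasawa–Yamabe decomposition supplies a closed copy of $\mathbb R$. Hofmann's commutation argument and the open mapping theorem then produce a subgroup $N\times\mathbb R$ with $N$ profinite. A separate proposition treats such products.

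### What is new

We prove the following stronger statement directly.

**Theorem B.** *Let $G$ be a locally pseudocompact group with completion $L$. Suppose that $\operatorname{cl}_G\langle a,b\rangle$ is locally pseudocompact for all $a,b\in G$. Then $G_0$ is dense in $L_0$, and the open subgroups of $G/G_0$ form a base at its identity. In particular, $G/G_0$ is zero-dimensional and $G_0=q(G)=z(G)=o(G)$.*

Two ideas come from the treatment of $N\times\mathbb R$ in [DL, Proposition 3.2]. One is to lift the generators $1,\sqrt2$ of a dense subgroup of $\mathbb R$. The other is that a finitely generated profinite group has only countably many open subgroups. In [DL] these ideas show that a certain closed subgroup is metrizable, and the product decomposition is needed for that purpose.

Our observation is that metrizability is unnecessary. It is enough that the *component* of the subgroup be a $G_\delta$-set in it. This follows from compactness and counting, without any splitting or commutativity. A single lemma therefore replaces both cases and both preliminary reductions, and the pseudocompact case is proved rather than assumed.

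The complete proof is in Section 3 and uses only the classical facts of Section 2. The remaining parts are supplements. Section 4 shows that two generators cannot be replaced by one. The appendix shows that Theorem A can be proved without the solution of Hilbert's fifth problem, and indeed without Lie theory, at the cost of about one more page.

## 2. Three classical facts

A subset is *$G_\delta$-dense* if it meets every nonempty $G_\delta$-set. Completions are two-sided. The completion of a subgroup of a locally compact group is its closure.

**(F1)** (Comfort–Trigos-Arrieta [CT], extending Comfort–Ross [CR]; see [CL, Theorem 1.4].) *A group $D$ is locally pseudocompact if and only if its completion $\widetilde D$ is locally compact and $D$ is $G_\delta$-dense in $\widetilde D$. In that case every bounded continuous real function on $D$ extends continuously to $\widetilde D$.*

Extending indicator functions shows that clopen subsets of $D$ have clopen closures in $\widetilde D$. In particular, a $G_\delta$-dense subgroup of a connected locally compact group is connected.

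**(F2)** (van Dantzig; see [HR, 7.3, 7.7, 7.8].) *If $L$ is locally compact and $U$ is a neighbourhood of $e$, then $UL_0$ contains an open subgroup of $L$. Moreover, $L_0$ is the intersection of the open subgroups of $L$.*

**(F3)** (Gleason–Yamabe [G, Y]; see [T].) *If $L$ is locally compact and $U$ is a neighbourhood of $e$, then there are an open subgroup $O$ of $L$ and a compact normal subgroup $K\subseteq U$ of $O$ such that $O/K$ is a Lie group.*

The proof in [DL] also rests on all three facts. There, (F3) enters through the Iwasawa–Yamabe decomposition.

## 3. The proof

Let $G$ and $L$ be as in Theorem B. By (F1), $L$ is locally compact and $G$ is $G_\delta$-dense in $L$.

**Lemma.** *Let $S$ be a closed subgroup of $L$, and let $K$ be a compact normal subgroup of $S$ that is a $G_\delta$-set in $L$. If $S/K$ is connected and has a dense subgroup generated by two elements, then $S\subseteq G_0K$.*

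*Proof.* Let $\pi\colon S\to S/K$ be the quotient map. Every coset of $K$ is a $G_\delta$-set in $L$, so it meets $G$. We can therefore choose $a,b\in G\cap S$ whose images generate a dense subgroup of $S/K$. Put $H=\operatorname{cl}_L\langle a,b\rangle$.

Since $K$ is compact, $\pi$ is a closed map. Thus $\pi|_H\colon H\to S/K$ is closed and onto. It is therefore a quotient homomorphism, and hence open. As $S/K$ is connected,

$$\pi(V)=S/K\qquad\text{for every open subgroup }V\text{ of }H.\tag{1}$$

By (1), $H=(H\cap K)V$, so the compactness of $H\cap K$ shows that each such $V$ has finite index. An open subgroup of index $n$ is a point stabilizer for a continuous homomorphism $H\to\operatorname{Sym}(n)$, and this homomorphism is determined by the images of $a$ and $b$. So $H$ has only countably many open subgroups. By (F2), $H_0$ is a $G_\delta$-set in $H$.

The group $G\cap H=\operatorname{cl}_G\langle a,b\rangle$ is locally pseudocompact, so it is $G_\delta$-dense in its completion $H$. Hence $G\cap H_0$ is $G_\delta$-dense in $H_0$. By (F1) it is connected, so $G\cap H_0\subseteq G_0$.

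Now let $x\in S$. As $V$ runs over the open subgroups of $H$, the compact sets $xK\cap V$ have the finite intersection property, by (1). Their intersection $xK\cap H_0$ is therefore nonempty. It is a $G_\delta$-set in $H_0$, so it meets $G\cap H_0\subseteq G_0$. Thus $x\in G_0K$. ∎

**Proof of Theorem B, and hence of Theorem A.**

*Step 1: $G_0$ is dense in $L_0$.* Given a neighbourhood $U$ of $e$ in $L$, take $O$ and $K\subseteq U$ from (F3), and let $\pi\colon O\to O/K$ be the quotient map. Then $G_0\subseteq L_0\subseteq O$. Since $O/K$ is metrizable, $K$ is a $G_\delta$-set in $L$.

Let $\gamma\colon\mathbb R\to O/K$ be a one-parameter subgroup. The group $\overline{\gamma(\mathbb R)}$ is connected, and $\gamma(1),\gamma(\sqrt2)$ generate a dense subgroup of it. The Lemma, applied to $S=\pi^{-1}\bigl(\overline{\gamma(\mathbb R)}\bigr)$, gives $\gamma(\mathbb R)\subseteq\pi(G_0)$.

One-parameter subgroups generate the identity component of a Lie group, so $\pi(L_0)\subseteq\pi(G_0)$. Thus $L_0\subseteq G_0K\subseteq G_0U$. As $U$ was arbitrary, $L_0=\overline{G_0}$.

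*Step 2: the open subgroups of $G/G_0$ form a base at the identity.* Let $U$ be an open neighbourhood of $e$ in $L$. Since $U$ is open, $UG_0=U\overline{G_0}=UL_0$. By (F2), this set contains an open subgroup $V$ of $L$. Then
$$G\cap V\subseteq (G\cap U)G_0 .$$
So the image of $G\cap V$ in $G/G_0$ is an open subgroup contained in the image of $G\cap U$.

*Step 3: conclusion.* Open subgroups are clopen, so $G/G_0$ is zero-dimensional, and hence $z(G)\subseteq G_0$. The open subgroups of the Hausdorff group $G/G_0$ have trivial intersection by Step 2, so $o(G)\subseteq G_0$. The inclusions $G_0\subseteq q(G)\subseteq o(G)$ and $G_0\subseteq z(G)$ hold in every topological group. ∎

## 4. Two generators are needed

If $G$ is pseudocompact, then it suffices in Theorem B to consider closures of *cyclic* subgroups. Indeed, $L$ is then compact, so the group $\overline{\gamma(\mathbb R)}$ in Step 1 is a torus. A torus has a dense cyclic subgroup, so we may take $a=b$ in the Lemma.

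In general, cyclic subgroups do not suffice. We use the familiar device of taking the graph of a discontinuous homomorphism (compare [DL, §5]).

**Example.** *There is a locally pseudocompact abelian group $G$ in which every cyclic subgroup has locally compact closure, such that $G_0=\{0\}$ but $G$ is not zero-dimensional.*

*Proof.* Let $P=\mathbb Z_p^{\omega_1}$, where $\mathbb Z_p$ denotes the $p$-adic integers. The submodule $\Sigma$ of countably supported elements is $G_\delta$-dense in $P$.

Let $u_0,u_1,\dots\in P$ be the indicator functions of pairwise disjoint uncountable subsets of $\omega_1$. They are $\mathbb Z_p$-linearly independent modulo $\Sigma$. The $\mathbb Z_p$-module $\mathbb Q_p$ is divisible, hence injective. So there is a $\mathbb Z_p$-linear map $h\colon P\to\mathbb Q_p$ with $h(\Sigma)=0$ and $h(u_n)=p^{-n}$. This map is onto.

Both $\mathbb Q_p$ and $\mathbb R$ have dimension $2^{\aleph_0}$ over $\mathbb Q$, so there is an isomorphism of abstract groups $\theta\colon\mathbb Q_p\to\mathbb R$. Put
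$$G=\{(x,\theta h(x)):x\in P\}\subseteq P\times\mathbb R .$$
Every fibre of $\theta h$ contains a coset of $\Sigma$. Hence $G$ is $G_\delta$-dense in $P\times\mathbb R$, and it is locally pseudocompact by (F1).

Let $(x,r)\in G$. If $r\ne0$, this element generates a closed discrete subgroup. If $r=0$, it generates a subgroup with compact closure $\mathbb Z_px\times\{0\}\subseteq G$.

The projection $G\to P$ is injective, so $G_0=\{0\}$. By (F1), every nonempty clopen subset of $G$ has clopen closure in $P\times\mathbb R$, and this closure contains a whole line $\{x\}\times\mathbb R$. So the neighbourhood $G\cap(P\times(-1,1))$ contains no nonempty clopen subset of $G$. ∎

## Appendix. Theorem A without the Gleason–Yamabe theorem

For Theorem A, fact (F3) can be replaced by the following much weaker statement.

**Proposition.** *If $L$ is a locally compact group with $L_0\neq\{e\}$, then $L$ has subgroups $K\subsetneq S$ satisfying the hypotheses of the Lemma.*

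To deduce Theorem A, note that continuous open surjective homomorphisms preserve local pseudocompactness. So $G/G_0$ inherits the hypothesis of Theorem A. Its component is trivial, so the Lemma and the Proposition force its completion to have trivial component too. By (F2), $G/G_0$ has a base of open subgroups at the identity, and Step 3 applies.

The Proposition is essentially the classical existence theorem for one-parameter subgroups. The proof below adapts techniques of Gleason and Yamabe, as presented in [DG] and [T], and we claim no novelty for those techniques. Besides Haar measure, it uses two textbook results.

- *Kakutani–Kodaira* [HR, 8.7]: in a compactly generated locally compact group, every neighbourhood of $e$ contains a compact normal subgroup with metrizable quotient.
- *Peter–Weyl* (see [T]): a nontrivial compact group has a nontrivial continuous finite-dimensional unitary representation.

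*Proof.* Choose a compactly generated open subgroup $O$ of $L$, and a compact normal subgroup $N$ of $O$ such that $L_0\not\subseteq N$ and $O/N$ is metrizable. Then $M=(O/N)_0$ is nontrivial. Closed subsets of $O/N$ have preimages that are $G_\delta$ in $L$, so it suffices to find $K\subsetneq S$ in $M$ and take preimages.

**Case 1: $M$ has a nontrivial compact connected subgroup.** Let $\rho$ be a nontrivial finite-dimensional unitary representation of that subgroup. Its trace is nonconstant, so by connectedness it takes uncountably many values. Hence some $\rho(g)$ has an eigenvalue that is not a root of unity. The compact group $S=\overline{\langle g\rangle}$ acts on a corresponding eigenvector by a character onto the circle. Take $K$ to be the kernel of this character.

From now on, assume that $M$ has no nontrivial compact connected subgroup. In particular, $M$ is not compact. Fix a compatible left-invariant metric $d$. For sets $A_i$, write $A_i\to e$ if $\sup_{a\in A_i}d(e,a)\to0$. We shall use the following observation.

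$(\ast)$ *Let $A_i\to e$ be symmetric sets containing $e$, let $k_i\ge0$ be integers, and let $C$ be compact. If for each $m\geq 1$ we have $A_i^{mk_i}\subseteq C$ for all large $i$, then $A_i^{k_i}\to e$.*

Suppose not. Then a subsequence of the closures of $A_i^{k_i}$ converges in the Hausdorff metric to a compact set $X\ne\{e\}$. This set is symmetric, contains $e$, and satisfies $X^m\subseteq C$ for all $m$. It is connected, because every point of $A_i^{k_i}$ is joined to $e$ within $A_i^{k_i}$ by a chain with steps of length at most $\sup_{a\in A_i}d(e,a)$. The closure of $\bigcup_m X^m$ is then a nontrivial compact connected subgroup, a contradiction.

**Case 2: there are a compact symmetric neighbourhood $W$ of $e$ and elements $g_i\to e$ with $\langle g_i\rangle\not\subseteq W$.** Let $n_i$ be maximal such that $g_i^k\in W$ whenever $|k|\le n_i$. Along a fixed free ultrafilter, put
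$$\gamma(t)=\lim_i g_i^{\lfloor tn_i\rfloor}\qquad(t\in\mathbb R).$$
The limit exists because the terms lie in the compact set $W^{\lceil|t|\rceil}$. Since $g_i\to e$, the map $\gamma$ is a homomorphism, and $\gamma(1)=\lim_i g_i^{n_i+1}\ne e$.

To prove continuity, let $t_j\to0$ with $t_j>0$. Choose $i_j\ge j$ such that $d(\gamma(t_j),g_{i_j}^{k_j})<1/j$, where $k_j=\lfloor t_jn_{i_j}\rfloor$. Applying $(\ast)$ with $A_j=\{e,g_{i_j}^{\pm1}\}$ and $C=W$ gives $\gamma(t_j)\to e$. So $\gamma$ is continuous. Take $S=\overline{\gamma(\mathbb R)}$ and $K=\{e\}$.

**Case 3: $g_i\to e$ always implies $\langle g_i\rangle\to e$.** We show that this is impossible. Choose compact symmetric neighbourhoods $U$ and $V_i\subseteq U$ of $e$ with $V_i\to e$. By assumption, the sets $B_i=\bigcup_{g\in V_i}\langle g\rangle$ also satisfy $B_i\to e$. Each $V_i$ generates the connected noncompact group $M$, so there is a largest $n_i\geq1$ with $V_i^{n_i}\subseteq U$.

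Normalize left Haar measure by $\mu(U^2)=1$, and let $M$ act on real $L^2(M)$ by left translation. Put
$$\psi_i=\frac1{n_i}\sum_{k=0}^{n_i-1}\mathbf 1_{V_i^kU},\qquad f_i(x)=\langle x\psi_i,\mathbf 1_U\rangle .$$
Since $\mathbf 1_U\le\psi_i\le\mathbf 1_{U^2}$, we have $f_i(e)=\mu(U)$, and $f_i$ vanishes outside $U^3$. The set $E=\{x^{-1}\mathbf 1_U:x\in U^3\}$ is compact in $L^2(M)$, so
$$\varepsilon_i:=\sup\{\|b\eta-\eta\|:b\in B_i,\ \eta\in E\}\longrightarrow0 .$$

Fix $g\in V_i$ and put $v=g\psi_i-\psi_i$. We have $gV_i^kU\subseteq V_i^{k+1}U$ for $k\ge0$, and $gV_i^kU\supseteq V_i^{k-1}U$ for $k\ge1$. Hence $|v|\le \mathbf 1_{U^2}/n_i$, and so $\|v\|\le1/n_i$. For $\eta\in E$ and every integer $k$, it follows that
$$|\langle v,\eta\rangle-\langle g^kv,\eta\rangle|=|\langle v,\eta-g^{-k}\eta\rangle|\le\varepsilon_i/n_i .$$
The averages $\frac1r\sum_{k=0}^{r-1}g^kv=(g^r\psi_i-\psi_i)/r$ tend to $0$ as $r\to\infty$, so $|\langle v,\eta\rangle|\le\varepsilon_i/n_i$. In other words,
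$$|f_i(xg)-f_i(x)|\le\varepsilon_i/n_i\qquad(x\in U^3,\ g\in V_i).$$

Given $m$, let $i$ be so large that $2m\varepsilon_i<\mu(U)$. Induction on $k\le2mn_i$ shows that $f_i\ge\mu(U)-k\varepsilon_i/n_i>0$ on $V_i^k$, and hence that $V_i^k\subseteq U^3$. Now $(\ast)$ gives $V_i^{2n_i}\to e$, which contradicts the maximality of $n_i$. ∎

## References

[CL] W. W. Comfort and G. Lukács, *Locally precompact groups: (Local) realcompactness and connectedness*, J. Lie Theory 20 (2010), 347–374; arXiv:0902.2258.

[CR] W. W. Comfort and K. A. Ross, *Pseudocompactness and uniform continuity in topological groups*, Pacific J. Math. 16 (1966), 483–496.

[CT] W. W. Comfort and F. J. Trigos-Arrieta, *Locally pseudocompact topological groups*, Topology Appl. 62 (1995), 263–280.

[D] D. Dikranjan, *Zero-dimensionality of some pseudocompact groups*, Proc. Amer. Math. Soc. 120 (1994), 1299–1308.

[DG] L. van den Dries and I. Goldbring, *Hilbert's 5th problem*, Enseign. Math. 61 (2015), 3–43.

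[DL] D. Dikranjan and G. Lukács, *On zero-dimensionality and the connected component of locally pseudocompact groups*, arXiv:0909.1390 (2009).

[G] A. M. Gleason, *Groups without small subgroups*, Ann. of Math. 56 (1952), 193–212.

[HR] E. Hewitt and K. A. Ross, *Abstract Harmonic Analysis I*, Springer, 1963.

[T] T. Tao, *Hilbert's Fifth Problem and Related Topics*, Graduate Studies in Mathematics 153, Amer. Math. Soc., 2014.

[Y] H. Yamabe, *A generalization of a theorem of Gleason*, Ann. of Math. 58 (1953), 351–365.
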